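\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Exp}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakP}{\mathfrak{P}}
\newcommand{\ii}{\mathrm{i}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{A short proof of asymptotic normality\\ for linear systems in random sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
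\maketitle

\begin{abstract}
Let $[n]_p$ be the random set that contains each element of $\{1,\dots,n\}$ independently with probability $p=p(n)$.
Ru\'e and W\"otzel proved that the number of solutions of prescribed types to a linear system $A\bm{x}=\bm{b}$ in $[n]_p$ is asymptotically normal.
We give a short, self-contained proof of their theorem which treats all values of $p$ at once.
It consists of a dimension count, the Cauchy--Schwarz inequality and a monotone coupling.
The proof removes the assumption that $A$ is abundant and also gives a rate of convergence.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}

Which sets of integers contain solutions to a given linear system is one of the basic questions of additive combinatorics.
For dense sets it was answered by Roth~\cite{Roth} and Szemer\'edi~\cite{Sz} in the case of arithmetic progressions, and by Frankl, Graham and R\"odl~\cite{FGR} for more general systems.
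For the binomial random subset $[n]_p$ of $[n]=\{1,\dots,n\}$, Ru\'e, Spiegel and Zumalac\'arregui~\cite{RSZ} located the threshold at which solutions appear, and obtained Poisson limits there for strictly balanced systems.
Above the threshold, Ru\'e and W\"otzel~\cite{RW} showed that the number of solutions is asymptotically normal.

The purpose of this note is to give a simple proof of their main theorem~\cite[Theorem~18]{RW}.
We prove it, with fewer hypotheses, as Theorem~\ref{thm:main}.
In this section we fix the notation and state its two principal consequences, which contain Theorems~4 and~7 of~\cite{RW}.

\paragraph{Proper solutions}
For $A\in\Z^{r\times m}$ and $\bm{b}\in\Z^r$, let $S(A,\bm{b})$ be the set of all $\bm{x}\in\Z^m$ with $A\bm{x}=\bm{b}$.
A solution is \emph{proper} if its entries are pairwise distinct, and the proper solutions form the set $S_0(A,\bm{b})$.
Given $Q\subset[m]$, we write $\overline{Q}$ for its complement, $A^Q$ for the matrix formed by the columns indexed by $Q$, and $\bm{x}^Q$ for the vector formed by the entries indexed by $Q$.
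The set of entries of $\bm{x}$ is denoted by $\{\bm{x}\}$, and $\N=\{1,2,\dots\}$.

\begin{defn}
The matrix $A$ is \emph{positive} if $S(A,\bm{0})$ contains a vector of $\N^m$ and, for all $i\neq j$, a vector with $x_i\neq x_j$.
In this case its \emph{density} is
\[
c(A)=\max_{\emptyset\neq Q\subset[m]}\frac{|Q|}{d_Q(A)},
\qquad\text{where}\quad d_Q(A)=|Q|-\rk(A)+\rk(A^{\overline{Q}})
\]
and $\rk(A^\emptyset)=0$.
\end{defn}

Lemma~\ref{lem:count} will show that $d_Q(A)\geq1$.
We call a sequence of random variables $X_n$ \emph{asymptotically normal} if $\tilde{X}_n=(X_n-\Exp X_n)/\sqrt{\Var X_n}$ converges in distribution to $\calN(0,1)$.

\begin{thm}\label{thm:proper}
Let $A\in\Z^{r\times m}$ be positive and let $S(A,\bm{b})\neq\emptyset$.
If $n(1-p)\to\infty$ and $np^{c(A)}\to\infty$, then $|S_0(A,\bm{b})\cap[n]_p^m|$ is asymptotically normal.
\end{thm}

\paragraph{Solutions with repeated entries}
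The \emph{type} of $\bm{x}\in\Z^m$ is the partition of $[m]$ in which $i$ and $j$ share a class exactly when $x_i=x_j$.
For a partition $\frakp$ of $[m]$ with $|\frakp|$ classes, ordered by their least elements, let $A_\frakp\in\Z^{r\times|\frakp|}$ be obtained from $A$ by adding up the columns in each class.
Let $\frakP(A)$ be the set of partitions with $\rk(A_\frakp)=\rk(A)$.
Following~\cite{RSZ}, a solution is \emph{non-trivial} if its type belongs to $\frakP(A)$.

\begin{thm}\label{thm:nontrivial}
Let $A\in\Z^{r\times m}$ be positive, and suppose that $c(A_\frakp)\leq c(A)$ for every $\frakp\in\frakP(A)$ such that $A_\frakp$ is positive.
If $n(1-p)\to\infty$ and $np^{c(A)}\to\infty$, then the number of non-trivial solutions to $A\bm{x}=\bm{0}$ in $[n]_p^m$ is asymptotically normal.
\end{thm}

The strictly balanced matrices of~\cite[Definition~6]{RW} satisfy this hypothesis by definition.

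\paragraph{Earlier methods}
The proof in~\cite{RW} is modelled on Ruci\'nski's treatment of subgraph counts~\cite{Ruc}.
It estimates every central moment, separately for $p$ tending to $0$, to $1$ and to a constant in between, and it relies on a study of the rank and positivity of compounded matrices, which encode overlapping solutions.
For arithmetic progressions and $p=o(1)$, Barhoumi-Andr\'eani, Koch and Liu~\cite{BKL} had deduced normality from a general criterion of Mikhailov.

The closest precedent for our argument is the proof of Ruci\'nski's theorem through Stein's method by Barbour, Karo\'nski and Ruci\'nski~\cite{BKR}.
From it we take the idea of creating independence by setting aside everything that meets a given pair of configurations.
Up to a constant, the bound in our Lemma~\ref{lem:normal} could also be extracted from their general theorem by estimating its sums of third-order mixed moments.
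Monotonicity lets us prove the lemma directly and avoid these sums: there is a single kind of error term, and its weights add up to exactly the variance.
On the algebraic side we then need only a lower bound for the number of overlapping pairs of solutions, and the Cauchy--Schwarz inequality provides it without any compounded matrices.
The only limit theorem used is L\'evy's continuity theorem.

\paragraph{Plan of the paper}
Section~\ref{sec:algebra} contains the one counting lemma that we need.
The main theorem is stated and proved in Section~\ref{sec:main}.
In Section~\ref{sec:conclusion} we comment on the rate of convergence and on the necessity of the conditions on $p$.
Implied constants depend on the linear system only, and $n$ is assumed to be large throughout.

\section{Algebraic properties of the set of solutions}\label{sec:algebra}

The following estimates are standard; compare~\cite[Section~2.1]{JR} and~\cite[Lemma~1.4]{Spiegel}.

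\begin{lemma}\label{lem:count}
Let $B\in\Z^{r\times s}$ be positive with $S(B,\bm{b})\neq\emptyset$, and let $\emptyset\neq Q\subset[s]$.
Put $\calS=S_0(B,\bm{b})\cap[n]^s$, $d=s-\rk(B)$ and $d_Q=d_Q(B)$.
Then $d_Q\geq1$, and
\begin{enumerate}[label=\textup{(\alph*)}]
\item as $\bm{y}$ ranges over $\calS$, the vector $\bm{y}^Q$ takes at most $n^{d_Q}$ values, each at most $n^{d-d_Q}$ times;
\item $|\calS|=\Omega(n^d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
An affine subspace of dimension $k$ has at most $n^k$ points with all coordinates in $[n]$, because its points are determined by a suitable set of $k$ coordinates.
Let $V\subset\R^s$ be the kernel of $B$, which has dimension $d$, and fix $\bm{y}_0\in S(B,\bm{b})$ and $\bm{v}_1\in V\cap\N^s$.

The kernel of the map $\bm{v}\mapsto\bm{v}^Q$ on $V$ is isomorphic to the kernel of $B^{\overline{Q}}$, so it has dimension $s-|Q|-\rk(B^{\overline{Q}})=d-d_Q$.
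The image therefore has dimension $d_Q$, and $d_Q\geq1$ since $\bm{v}_1^Q\neq\bm{0}$.
On $\bm{y}_0+V$, the image and the fibres of the same map are affine spaces of dimensions $d_Q$ and $d-d_Q$.
This gives (a).

Extend $\bm{v}_1$ to a basis $\bm{v}_1,\dots,\bm{v}_d$ of $V$ consisting of integer vectors.
After adding a large multiple of $\bm{v}_1$ to the others, all of them lie in $\N^s$.
For a small fixed $\varepsilon>0$, the vectors $\bm{y}_0+\sum_k t_k\bm{v}_k$ with integers $t_k\in[\varepsilon n,2\varepsilon n]$ are then $\Omega(n^d)$ distinct solutions in $[n]^s$.
By positivity, each equation $y_i=y_j$ with $i\neq j$ defines a subspace of $\bm{y}_0+V$ of dimension $d-1$.
Hence only $O(n^{d-1})$ of these solutions fail to be proper, which gives (b).
\end{proof}

\section{The limiting distribution for solutions of prescribed types}\label{sec:main}

For a set $\frakP$ of partitions of $[m]$, let $S_\frakP(A,\bm{b})$ be the set of solutions in $S(A,\bm{b})$ whose type belongs to $\frakP$.
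Keeping one entry from each class is a bijection from the solutions of type $\frakp$ to $S_0(A_\frakp,\bm{b})$, and it preserves the set of entries.

\begin{thm}\label{thm:main}
Let $A\in\Z^{r\times m}$ and $\bm{b}\in\Z^r$.
Let $\frakP$ be a non-empty set of partitions of $[m]$ such that $A_\frakp$ is positive and $S(A_\frakp,\bm{b})\neq\emptyset$ for all $\frakp\in\frakP$, and put $c=\max_{\frakp\in\frakP}c(A_\frakp)$.
If $n(1-p)\to\infty$ and $np^c\to\infty$, then $X_n=|S_\frakP(A,\bm{b})\cap[n]_p^m|$ is asymptotically normal.
\end{thm}

This contains~\cite[Theorem~18]{RW}.
That theorem assumes that $A$ is positive and abundant, that $S(A,\bm{b})\neq\emptyset$, that $\frakP\subset\frakP(A)$ includes the partition into singletons, and that $n(1-p)\to\infty$.
It further assumes that $A_\frakp$ is positive and $np^{c(A_\frakp)}\to\infty$ for each $\frakp\in\frakP$ which is the type of some solution.
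Deleting all other partitions from $\frakP$ does not change $X_n$, and the partition into singletons survives by Lemma~\ref{lem:count}(b).
Theorem~\ref{thm:main} then applies.
Abundance, which means that $A$ has positive rank and keeps its rank when any two columns are deleted, is not needed.

\begin{proof}[Proof of Theorems~\ref{thm:proper} and~\ref{thm:nontrivial}]
For Theorem~\ref{thm:proper}, let $\frakP$ consist of the partition into singletons.
For Theorem~\ref{thm:nontrivial}, let it consist of all $\frakp\in\frakP(A)$ with $A_\frakp$ positive, so that $c=c(A)$.
Every non-trivial solution in $[n]^m$ is then counted: if its type is $\frakp$, it yields a solution to $A_\frakp\bm{y}=\bm{0}$ with distinct positive entries, and so $A_\frakp$ is positive.
\end{proof}

\subsection{A normal approximation lemma}

Let $T_1,\dots,T_N$ be subsets of $[n]$ of size at most $m$, with repetitions allowed.
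For $U\subset[n]$, let $F(U)$ be the number of indices $j$ with $T_j\subset U$.
Write $R=[n]_p$ and
\[
D=\max_{Z\subset[n],\ |Z|\leq2m}\Exp\bigl(F(R\cup Z)-F(R\setminus Z)\bigr).
\]
Thus $D$ is the largest expected effect that $2m$ prescribed elements can have on the count.

\begin{lemma}\label{lem:normal}
If $X=F(R)$ has variance $\sigma^2>0$, then
$\bigl|\Exp e^{\ii t\tilde{X}}-e^{-t^2/2}\bigr|\leq|t|D/\sigma$ for all $t\in\R$.
\end{lemma}

In the language of Stein's method, the proof uses the size-bias coupling~\cite{GRin} to describe the zero-bias distribution~\cite{GRei}; see~\cite{Gold} for the passage from one to the other.
It ends with Tikhomirov's differential equation~\cite{Tik}, which was applied to subgraph counts in~\cite{Rol,ER}.
No result from these papers is needed.

\begin{proof}
Let $f\colon\R\to\mathbb{C}$ have a $K$-Lipschitz derivative.
We first show that
\begin{equation}\label{eq:stein}
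\bigl|\Exp\bigl((X-\Exp X)f(X)\bigr)-\sigma^2\Exp f'(X)\bigr|\leq KD\sigma^2.
\end{equation}
Put $Y_j=F(R\cup T_j)$, and let $I_{jk}$ be the indicator of the event that $T_k\subset R\cup T_j$ but $T_k\not\subset R$.
Then $Y_j-X=\sum_kI_{jk}$, and so
\[
f(Y_j)-f(X)=\sum_kI_{jk}G_j,
\qquad\text{where}\quad G_j=\int_0^1f'\bigl(X+u(Y_j-X)\bigr)\,du.
\]
The law of $R$ conditioned on $T_j\subset R$ is the law of $R\cup T_j$.
Hence $\Exp(Xf(X))=\sum_jp^{|T_j|}\Exp f(Y_j)$, and since $\Exp X=\sum_jp^{|T_j|}$ we obtain
\[
\Exp\bigl((X-\Exp X)f(X)\bigr)=\sum_{j,k}p^{|T_j|}\Exp(I_{jk}G_j).
\]
For $f(x)=x$ this reads $\sigma^2=\sum_{j,k}p^{|T_j|}\Exp(I_{jk})$.
Therefore~\eqref{eq:stein} follows by summation once we know that, for all $j$ and $k$,
\begin{equation}\label{eq:pair}
\bigl|\Exp(I_{jk}G_j)-\Exp(I_{jk})\Exp f'(X)\bigr|\leq KD\Exp(I_{jk}).
\end{equation}

Let $Z=T_j\cup T_k$, and let $M$ and $L$ be the midpoint and the length of the interval $[F(R\setminus Z),F(R\cup Z)]$.
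Then $\Exp L\leq D$.
As $F$ is increasing, this interval contains $X$ and $Y_j$, so both $G_j$ and $f'(X)$ are within $KL/2$ of $f'(M)$.
Moreover, $(M,L)$ is determined by $R\setminus Z$ and $I_{jk}$ is determined by $R\cap Z$, so $(M,L)$ is independent of $I_{jk}$.
The difference in~\eqref{eq:pair} thus equals
\[
\Exp\bigl(I_{jk}(G_j-f'(M))\bigr)+\Exp(I_{jk})\Exp\bigl(f'(M)-f'(X)\bigr),
\]
and each of the two terms has absolute value at most $K\Exp(L)\Exp(I_{jk})/2$.
This proves~\eqref{eq:pair} and~\eqref{eq:stein}.

Now let $\varphi(t)=\Exp e^{\ii t\tilde{X}}$.
For $f(x)=e^{\ii t(x-\Exp X)/\sigma}$ and $K=t^2/\sigma^2$, inequality~\eqref{eq:stein} becomes $|\varphi'(t)+t\varphi(t)|\leq t^2D/\sigma$.
Consequently
\[
\bigl|e^{t^2/2}\varphi(t)-1\bigr|
=\Bigl|\int_0^te^{u^2/2}\bigl(\varphi'(u)+u\varphi(u)\bigr)\,du\Bigr|
\leq\frac{|t|D}{\sigma}\int_0^{|t|}ue^{u^2/2}\,du
\leq\frac{|t|D}{\sigma}e^{t^2/2}.\qedhere
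\]
\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}

Let $\calS_\frakp=S_0(A_\frakp,\bm{b})\cap[n]^{|\frakp|}$, and let $T_1,\dots,T_N$ list the sets $\{\bm{y}\}$, one for each $\frakp\in\frakP$ and each $\bm{y}\in\calS_\frakp$.
Then $X_n=F(R)$.
By Lemma~\ref{lem:normal} and L\'evy's continuity theorem, it suffices to show that $\sigma>0$ and $D/\sigma\to0$.
We compare both $D$ and $\sigma$ with the quantities
\[
D_{\frakp,Q}=n^{d-d_Q}p^{s-|Q|}\qquad(\frakp\in\frakP,\ \emptyset\neq Q\subset[s]),
\]
where $s=|\frakp|$, $d$ and $d_Q$ are the parameters of Lemma~\ref{lem:count} for $B=A_\frakp$.

\paragraph{An upper bound for $D$}
Let $|Z|\leq2m$.
A vector $\bm{y}\in\calS_\frakp$ contributes to $F(R\cup Z)-F(R\setminus Z)$ only if $Q=\{i:y_i\in Z\}$ is non-empty, and then it does so with probability $p^{s-|Q|}$.
Given $\frakp$ and $Q$, there are at most $(2m)^m$ choices for $\bm{y}^Q$, and by Lemma~\ref{lem:count}(a) each comes from at most $n^{d-d_Q}$ vectors $\bm{y}$.
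Hence
\begin{equation}\label{eq:D}
D\leq(2m)^m\sum_{\frakp,Q}D_{\frakp,Q}.
\end{equation}

\paragraph{A lower bound for $\sigma$}
All terms in
\[
\sigma^2=\sum_{j,k}\bigl(p^{|T_j\cup T_k|}-p^{|T_j|+|T_k|}\bigr)
\]
are non-negative.
Fix $\frakp$ and $Q$.
By Lemma~\ref{lem:count}, the value of $\bm{y}^Q$ sorts the $\Omega(n^d)$ elements of $\calS_\frakp$ into at most $n^{d_Q}$ classes.
By the Cauchy--Schwarz inequality, there are $\Omega(n^{2d-d_Q})$ ordered pairs of vectors, possibly equal, that lie in a common class.
Each such pair contributes at least $p^{2s-|Q|}-p^{2s}\geq(1-p)p^{2s-|Q|}$, so
\begin{equation}\label{eq:var}
\sigma^2=\Omega\bigl((1-p)\,n^{2d-d_Q}p^{2s-|Q|}\bigr)
=\Omega\bigl((1-p)\,n^{d_Q}p^{|Q|}\,D_{\frakp,Q}^2\bigr).
\end{equation}
In particular $\sigma>0$, since $0<p<1$ for large $n$.

\paragraph{Conclusion}
We have $|Q|\leq c\,d_Q$, $d_Q\geq1$ and $np^c\geq1$, and therefore $n^{d_Q}p^{|Q|}\geq(np^c)^{d_Q}\geq np^c$.
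The sum in~\eqref{eq:D} has a bounded number of terms, so~\eqref{eq:var} gives
\begin{equation}\label{eq:rate}
\frac{D}{\sigma}=O\biggl(\frac{1}{\sqrt{np^c(1-p)}}\biggr).
\end{equation}
Finally, $np^c(1-p)$ is at least $np^c/2$ if $p\leq1/2$ and at least $2^{-c}n(1-p)$ otherwise, so it tends to infinity.
\qed

\section{Concluding remarks}\label{sec:conclusion}

The proof gives a rate of convergence in the Wasserstein distance.
Let $W$ be standard normal.
For every $1$-Lipschitz function $h$, Stein's equation $g'(w)-wg(w)=h(w)-\Exp h(W)$ has a solution $g$ whose derivative is $2$-Lipschitz~\cite[Section~2]{Ross}.
Applying~\eqref{eq:stein} to $f(x)=g((x-\Exp X_n)/\sigma)$ shows that $|\Exp h(\tilde{X}_n)-\Exp h(W)|\leq2D/\sigma$.
By~\eqref{eq:rate}, the distance between $\tilde{X}_n$ and $W$ is $O((np^c(1-p))^{-1/2})$.

Ru\'e and W\"otzel~\cite[Section~4]{RW} ask whether their conditions on $p$ are necessary.
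They argue that the first one is, and they expect the same of the second one for proper solutions.
Both are indeed necessary in Theorem~\ref{thm:proper}, where we take $0<p<1$ so that $\tilde{X}_n$ is defined.
Asymptotic normality forces $\max_a\Prob(X_n=a)\to0$.
If $n(1-p)$ is bounded along a subsequence, this fails because $\Prob(R=[n])=p^n$ stays bounded away from zero there.
If $np^{c(A)}$ is bounded along a subsequence, choose $Q\neq\emptyset$ with $|Q|=c(A)d_Q$.
We have $X_n=0$ whenever none of the at most $n^{d_Q}$ vectors $\bm{y}^Q$ of Lemma~\ref{lem:count}(a) has all its entries in $R$.
Decreasing events are positively correlated by Harris's inequality~\cite{Harris}, so
\[
\Prob(X_n=0)\geq\bigl(1-p^{|Q|}\bigr)^{n^{d_Q}}.
\]
This again stays bounded away from zero, since $n^{d_Q}p^{|Q|}=(np^{c(A)})^{d_Q}$ is bounded.

When several types are counted together, the condition $np^c\to\infty$ need not be necessary.
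Take the equation $x_1+x_2=x_3+x_4$, let $\frakP$ consist of the partition into singletons and $\{\{1,2\},\{3\},\{4\}\}$, and let $p=n^{-2/3}$.
Then $c=3/2$ and $np^c=1$.
The bounds~\eqref{eq:D} and~\eqref{eq:var} hold for every $p$.
Each $D_{\frakp,Q}$ is one of $n^2p^3$, $np^2$, $p$ and $1$, so $D=O(1)$, whereas the proper solutions with $Q=[4]$ give $\sigma^2=\Omega(n^3p^4)=\Omega(n^{1/3})$.
By Lemma~\ref{lem:normal}, the count is still asymptotically normal.

\begin{thebibliography}{99}

\bibitem{BKR}
A.~D. Barbour, M.~Karo\'nski, and A.~Ruci\'nski, \emph{A central limit theorem for decomposable random variables with applications to random graphs}, J. Combin. Theory Ser. B \textbf{47} (1989), 125--145.

\bibitem{BKL}
Y.~Barhoumi-Andr\'eani, C.~Koch, and H.~Liu, \emph{Bivariate fluctuations for the number of arithmetic progressions in random sets}, Electron. J. Probab. \textbf{24} (2019), Paper No.~145.

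\bibitem{ER}
P.~Eichelsbacher and B.~Redno{\ss}, \emph{Kolmogorov bounds for decomposable random variables and subgraph counting by the Stein--Tikhomirov method}, arXiv:2107.03775.

\bibitem{FGR}
P.~Frankl, R.~L. Graham, and V.~R\"odl, \emph{Quantitative theorems for regular systems of equations}, J. Combin. Theory Ser. A \textbf{47} (1988), 246--261.

\bibitem{Gold}
L.~Goldstein, \emph{Zero bias enhanced Stein couplings}, arXiv:2206.05413.

\bibitem{GRei}
L.~Goldstein and G.~Reinert, \emph{Stein's method and the zero bias transformation with application to simple random sampling}, Ann. Appl. Probab. \textbf{7} (1997), 935--952.

\bibitem{GRin}
L.~Goldstein and Y.~Rinott, \emph{Multivariate normal approximations by Stein's method and size bias couplings}, J. Appl. Probab. \textbf{33} (1996), 1--17.

\bibitem{Harris}
T.~E. Harris, \emph{A lower bound for the critical probability in a certain percolation process}, Proc. Cambridge Philos. Soc. \textbf{56} (1960), 13--20.

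\bibitem{JR}
S.~Janson and A.~Ruci\'nski, \emph{Upper tails for counting objects in randomly induced subhypergraphs and rooted random graphs}, Ark. Mat. \textbf{49} (2011), 79--96.

\bibitem{Rol}
A.~R\"ollin, \emph{Kolmogorov bounds for the normal approximation of the number of triangles in the Erd\H{o}s--R\'enyi random graph}, arXiv:1704.00410.

\bibitem{Ross}
N.~Ross, \emph{Fundamentals of Stein's method}, Probab. Surv. \textbf{8} (2011), 210--293.

\bibitem{Roth}
K.~F. Roth, \emph{On certain sets of integers}, J. London Math. Soc. \textbf{28} (1953), 104--109.

\bibitem{Ruc}
A.~Ruci\'nski, \emph{When are small subgraphs of a random graph normally distributed?}, Probab. Theory Related Fields \textbf{78} (1988), 1--10.

\bibitem{RSZ}
J.~Ru\'e, C.~Spiegel, and A.~Zumalac\'arregui, \emph{Threshold functions and Poisson convergence for systems of equations in random sets}, Math. Z. \textbf{288} (2018), 333--360.

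\bibitem{RW}
J.~Ru\'e and M.~W\"otzel, \emph{Normal limiting distributions for systems of linear equations in random sets}, Linear Algebra Appl. \textbf{649} (2022), 122--151. Statements are numbered as in arXiv:2111.03526.

\bibitem{Spiegel}
C.~Spiegel, \emph{Additive structures and randomness in combinatorics}, Ph.D. thesis, Universitat Polit\`ecnica de Catalunya, 2020.

\bibitem{Sz}
E.~Szemer\'edi, \emph{On sets of integers containing no $k$ elements in arithmetic progression}, Acta Arith. \textbf{27} (1975), 199--245.

\bibitem{Tik}
A.~N. Tikhomirov, \emph{On the convergence rate in the central limit theorem for weakly dependent random variables}, Theory Probab. Appl. \textbf{25} (1980), 790--809.

\end{thebibliography}

\end{document}
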